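\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\newtheorem*{TheoC}{Theorem C}
\newtheorem{Lemm}{Lemma}
\newtheorem{Propo}{Proposition}
\newtheorem{Coro}{Corollary}

\def\B{{\bf B}}
\def\C{{\bf C}}
\def\D{{\bf D}}
\def\G{{\bf \Gamma}}
\def\SS{{\bf S}}
\def\T{{\bf T}}
\def\W{{\bf W}}
\def\X{{\bf X}}
\def\Y{{\bf Y}}
\def\Z{{\bf Z}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\Ga{\Gamma}
\def\lbd{\lambda}
\def\eps{\varepsilon}
\def\esp{{\mathbb E}}
\def\pb{{\mathbb P}}
\def\ii{{\rm i}}
\def\ind{{\rm ind}}
\def\elaw{\stackrel{d}{=}}

\begin{document}

\title{Beta prime factors of beta prime convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the identity in law conjectured by Ferreira and Simon for the sum of two independent $\B'_{a,b}$ random variables with $b<1/2$, and we show that no factorization of this type exists when $b>1/2$. We then find its replacement: for $b_1,b_2\ge 1/2$, a positive linear combination of $\B'_{a_1,b_1}$ and $\B'_{a_2,b_2}$ is a scale mixture of $\B'_{a_1+a_2,\beta}$ if and only if $\beta\ge b_1+b_2-1/2$. For any number of summands we obtain the best exponent $\beta$ depending only on the $b_i$'s. When all $b_i\ge 1/2$, it is optimal for each individual sum of at most three terms, and this fails from four terms on.
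\end{abstract}

\maketitle

\section{Introduction}

Let $\G_t$ and $\B_{p,q}$ be the standard gamma and beta random variables, with the convention $\B_{p,0}=1$. The beta prime random variable with parameters $a,b>0$ is the quotient
$$\B'_{a,b}\;\elaw\;\frac{\G_a}{\G_b},$$
whose density is proportional to $x^{a-1}(1+x)^{-a-b}$ on $(0,\infty)$. Unless we say otherwise, the terms on each side of an identity in law are independent. Ferreira and Simon \cite{FS} discovered the factorization
\begin{equation}
\label{FS}
\B'_{a,b}\,+\,\B'_{a,b}\;\elaw\;\B'_{2a,b}\,\times\left(1+\sqrt{\frac{\B_{a,1/2}}{\B_{b,1/2-b}}}\right).
\end{equation}
Using hypergeometric transformations, they proved it for $b=1/2$, and for $b<1/2$ on the two segments $a=1/2$ and $a=1-b$. Their Conjecture 1 states that it holds for all $a>0$ and $b\in(0,1/2)$. They also ruled out every right-hand side of the form $\B'_{2a,b}\times(1+\X)$ with $\X\ge0$ when $b>1$, leaving the range $b\in(1/2,1]$ undecided.

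We consider the general sum
$$\SS\;=\;\lbd_1\B'_{a_1,b_1}\,+\,\cdots\,+\,\lbd_n\B'_{a_n,b_n},\qquad n\ge2,$$
with positive parameters, and we set $\alpha=\sum a_i$, $\sigma=\sum b_i$ and $L=\sum\lbd_i$. The density of $\SS$ is of order $x^{\alpha-1}$ at zero, so that $\alpha$ is the smallest possible first parameter for a beta prime factor of $\SS$. The problem is to find all $\beta>0$ such that
\begin{equation}
\label{Fact}
\SS\;\elaw\;\B'_{\alpha,\beta}\,\times\,\Y
\end{equation}
for some positive random variable $\Y$. These $\beta$ form a closed half-line (see Section 2), and we call its left endpoint the {\em index} $\ind(\SS)$. Our first result proves the conjecture and shows that its range is maximal.

\begin{TheoA}
The identity \eqref{FS} holds for every $a>0$ and $b\in(0,1/2]$. More generally, for every $b\in(0,1/2]$ one has
$$\lbd_1\B'_{a_1,b}+\lbd_2\B'_{a_2,b}\;\elaw\;\B'_{a_1+a_2,b}\times\left(\lbd_1\D+\lbd_2(1-\D)+2\sqrt{\frac{\lbd_1\lbd_2\,\D(1-\D)}{\B_{b,1/2-b}}}\right),$$
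where $\D$ is a single random variable distributed as $\B_{a_1,a_2}$. If $b_1=\cdots=b_n=b$ then, whatever $n$, the $a_i$'s and the $\lbd_i$'s, the factorization \eqref{Fact} holds with $\beta=b$ if and only if $b\le1/2$.
\end{TheoA}

The proof of these identities is short. The beta-gamma algebra reduces them to a product formula for the Macdonald function $K_b$, which in the theory of generalized convolutions underlies the convolution of Vol'kovich; see Example 2.10 in \cite{BJMR}. This formula is confined to $b\le1/2$. Our main result describes what happens beyond this value.

\begin{TheoB}
Let $b_1,b_2\ge1/2$ and $a_1,a_2,\lbd_1,\lbd_2>0$. There is a positive random variable $\Y$ such that
$$\lbd_1\B'_{a_1,b_1}\,+\,\lbd_2\B'_{a_2,b_2}\;\elaw\;\B'_{a_1+a_2,\beta}\,\times\,\Y$$
if and only if $\beta\ge b_1+b_2-1/2$. For every $a,b>0$, there is a positive random variable $\X$ such that
$$\B'_{a,b}\,+\,\B'_{a,b}\;\elaw\;\B'_{2a,\beta}\,\times\,(1+\X)$$
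if and only if $\beta\ge\max(b,2b-1/2)$.
\end{TheoB}

The law of $\Y$ at the critical exponent is explicit, see Proposition \ref{Main}. The closest earlier results concern Student laws. Ruben \cite{R} wrote the sum of two Student variables as a scale mixture of a third one, which corresponds to the elementary exponent $\beta=b_1+b_2$. Berg and Vignat \cite{BV} proved the positivity of the linearization coefficients of Bessel polynomials. This means that for half-integers $b_i$, the sum $\sum x_i^2/\G_{b_i}$ is distributed as $(\sum x_i)^2/\G_K$ for some random half-integer $K\le1/2+\sum(b_i-1/2)$, and the if part of Theorem B for half-integers can be deduced from it. For real parameters we rely instead on the growth of circular means of subharmonic functions in the hyperbolic plane. The only if part comes from the phase of a complex singularity of the density of $\SS$.

For an arbitrary number of summands, set
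$$\beta^*\;=\;\frac12\;+\;\max_{\emptyset\neq I\subset\{1,\ldots,n\}}\;\sum_{i\in I}\Big(b_i-\frac12\Big).$$
This is $\max b_i$ if all $b_i\le1/2$, and $1/2+\sum(b_i-1/2)_+$ otherwise. Theorem B suggests that $\ind(\SS)=\beta^*$ as soon as all $b_i\ge1/2$. This turns out to be true for three terms and false for four.

\begin{TheoC}
{\em (a)} One always has $\ind(\SS)\le\beta^*$, and $\Y\ge\min\lbd_i$ in \eqref{Fact} for $\beta\ge\beta^*$. For fixed $b_1,\ldots,b_n$, the supremum of $\ind(\SS)$ over the $a_i$'s and the $\lbd_i$'s is $\beta^*$.

{\em (b)} If $n\le3$ and all $b_i\ge1/2$, then $\ind(\SS)=\beta^*$.

{\em (c)} If $\SS$ is the sum of $n\ge4$ independent copies of $\B'_{a,b}$ with $b>1/2$, then $\ind(\SS)<\beta^*$ for every $a>0$, and $\ind(\SS)\to\beta^*$ as $a\to\infty$.
\end{TheoC}

In case (c) the index therefore depends on $a$, and we do not know its exact value.

\section{Preliminaries}

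For $\beta>0$, let $\cM_\beta$ be the cone of non-negative multiples of the laws of $\Y/\G_\beta$, with $\Y$ a positive random variable. It is stable under dilations and mixtures, and we write $\X\in\cM_\beta$ if the law of $\X$ belongs to it. If $\X\elaw\Y/\G_\beta$ and $p$ is the density of $1/\X$, then
\begin{equation}
\label{Spec}
u^{1-\beta}p(u)\;=\;\int_0^\infty e^{-ut}\,m(dt)\qquad\mbox{with}\qquad m(dt)\;=\;\frac{t^\beta}{\Ga(\beta)}\,\pb[\Y\in dt].
\end{equation}
Conversely, a finite measure belongs to $\cM_\beta$ as soon as the corresponding function $u^{1-\beta}p(u)$ is the Laplace transform $\widehat m$ of a positive measure $m$. We call $m$ the {\em $\beta$-spectral measure}. Changing $\beta$ amounts to a fractional integration or differentiation of $m$, as in the study of the exact order of generalized Stieltjes functions in \cite{KP}.

Let $(\D_1,\ldots,\D_n)$ be a Dirichlet vector with parameters $(a_1,\ldots,a_n)$, independent of everything else, and set
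$$p_i\;=\;\lbd_i\D_i\qquad\mbox{and}\qquad\Z\;=\;\frac{p_1}{\G_{b_1}}+\cdots+\frac{p_n}{\G_{b_n}}\cdot$$

\begin{Lemm}
\label{Basic}
{\em (a)} If $\beta<\beta'$, then $\Y/\G_\beta\elaw\Y'/\G_{\beta'}$ for some $\Y'\ge\Y$. Hence $\cM_\beta\subset\cM_{\beta'}$.

{\em (b)} If $\X_k\in\cM_{\beta_k}$ converges in law to a positive random variable $\X$, and $\beta_k\to\beta>0$, then $\X\in\cM_\beta$.

{\em (c)} The factorization \eqref{Fact} is equivalent to $\Z\elaw\Y/\G_\beta$.
\end{Lemm}

\proof
For (a), take $\Y'=\Y/\B_{\beta,\beta'-\beta}$. For (b), write $\X_k=\Y_k/\G_{\beta_k}$, observe that $\log\Y_k=\log\X_k+\log\G_{\beta_k}$ is tight, and extract a subsequence. For (c), the independence of $\sum\G_{a_i}$ and of the proportions $\G_{a_j}/\sum\G_{a_i}$ gives $\SS\elaw\G_\alpha\times\Z$. The factor $\G_\alpha$ can be cancelled because $\esp[\G_\alpha^{\ii s}]$ never vanishes.
\endproof

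The same independence property shows that $\Z\in\cM_\sigma$. Moreover, \eqref{Fact} forces $\esp[\SS^\beta]=\infty$, hence $\beta\ge\min b_i$. By Lemma \ref{Basic}, the admissible exponents thus form a half-line $[\ind(\SS),\infty)$ with
\begin{equation}
\label{Triv}
\min b_i\;\le\;\ind(\SS)\;\le\;\sigma.
\end{equation}

We now look for better lower bounds. With $\rho_i=a_i+b_i$, the density of $\SS$ is proportional to $x^{\alpha-1}f(x)$, where
$$f(x)\;=\;\int_{\{u_i>0,\;\sum u_i=1\}}\;\prod_{i=1}^n u_i^{a_i-1}(\lbd_i+xu_i)^{-\rho_i}\,du$$
is analytic on ${\mathbb C}\setminus(-\infty,0]$. All powers are principal values, and a {\em sector} means a set $\{\vartheta\le\arg\zeta\le\pi-\vartheta\}$ with $\vartheta>0$.

\begin{Lemm}
\label{Sing}
If $\sum(1-\rho_i)_+<1$ and $\rho=\sum\rho_i$, there is $C>0$ such that
$$f(-L+\zeta)\;\sim\;C\,(-\ii)^{n-1}\,\zeta^{n-1-\rho}$$
as $\zeta\to0$ in any sector.
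\end{Lemm}

\proof
Set $u_i^*=\lbd_i/L$ and $\zeta=\eta\omega$ with $|\omega|=1$. For $x=-L+\zeta$ we have $\lbd_i+xu_i=L(u_i^*-u_i)+\zeta u_i$. In a sector, the modulus of this number is at least a constant times $|u_i-u_i^*|+\eta$.

If $u_i<u_i^*/2$ for some $i$, there is $j$ with $u_j-u_j^*\ge u_i^*/2n$, and the $j$-th factor of the integrand is bounded. Integrating the other variables over $(0,1)$ shows that this part of the simplex contributes
$$O\big(\eta^{-\sum(\rho_i-1)_+}|\log\eta|^n\big)\;=\;o\big(\eta^{n-1-\rho}\big).$$
On the remaining part, substitute $u_i=u_i^*+\eta v_i/L$. After extraction of the factor $\eta^{n-1-\rho}$, the integrand is dominated by a multiple of $\prod(1+|v_i|)^{-\rho_i}$. This function is integrable on $\{\sum v_i=0\}$ by Young's convolution inequality, since $\sum\min(\rho_i,1)>n-1$. Hence, uniformly in $\omega$, the function $\eta^{\rho-n+1}f(-L+\eta\omega)$ converges to a positive constant times
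$$\int_{\{\sum v_i=0\}}\prod_{i=1}^n(\omega u_i^*-v_i)^{-\rho_i}\,dv\;=\;(-2\pi\ii)^{n-1}\,\frac{\Ga(\rho-n+1)}{\prod\Ga(\rho_i)}\;\omega^{n-1-\rho}.$$
The last equality follows from $n-1$ applications of Cauchy's beta integral
$$\int_{\mathbb R}(\zeta_1-v)^{-r}(\zeta_2+v)^{-s}\,dv\;=\;-2\pi\ii\;\frac{\Ga(r+s-1)}{\Ga(r)\Ga(s)}\,(\zeta_1+\zeta_2)^{1-r-s},$$
valid for $r,s>0$, $r+s>1$ and $\Im\zeta_1,\Im\zeta_2>0$; see 5.12.8 in \cite{NIST}.
\endproof

\begin{Propo}
\label{Lower}
Suppose that $\sum_{i\neq k}(1-b_i)_+\le1$ for every $k$. Then $\ind(\SS)\ge\sigma-(n-1)$. If moreover $n\le3$, then $\ind(\SS)\ge\sigma-(n-1)/2$.
\end{Propo}

\proof
Assume \eqref{Fact}, and set $\tau=\alpha+\beta+1>1$ and $\gamma=\beta-\sigma+n-1$. Comparing densities shows that $f(x)$ is proportional to $\esp[\Y^\beta(x+\Y)^{-\alpha-\beta}]$. By analytic continuation, we have for $\Im\zeta>0$
$$\Theta(\zeta)\;:=\;-f'(-L+\zeta)\;=\;\int_0^\infty(t-L+\zeta)^{-\tau}\,m(dt),$$
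where $m$ is a positive measure integrating $(1+t)^{-\tau}$. On the other hand, $-f'$ is a positive linear combination of the $n$ functions obtained from $f$ by changing $(a_k,\rho_k)$ into $(a_k+1,\rho_k+1)$. Lemma \ref{Sing} applies to each of them, so that
\begin{equation}
\label{Theta}
\Theta(\zeta)\;\sim\;C\,(-\ii)^{n-1}\,\zeta^{\gamma-\tau}
\end{equation}
in sectors, for some $C>0$. The integral representation gives $\Theta(\ii\eta)=O(\eta^{-\tau})$. Therefore $\gamma\ge0$, which is the first claim.

If the second claim fails, we may take $\beta=\sigma-(n-1)/2-\eps$ with $\eps\in(0,1/2)$. Then $\gamma=(n-1)/2-\eps\in(0,1)$. Introduce
$$H(\zeta)\;=\;(\tau-1)\,\ii^{\tau-1}\int_0^1s^{\tau-2}\,\Theta(\zeta+\ii s)\,ds.$$
Since $(\tau-1)\int_0^1s^{\tau-2}(A+\ii s)^{-\tau}ds=A^{-1}(A+\ii)^{1-\tau}$ for $\Im A>0$, we have
$$H(\zeta)\;=\;\int_{|t-L|\le1}\frac{m(dt)}{t-L+\zeta}\;+\;O(1)$$
as $\zeta\to0$. Hence $\Im H(\zeta)$ is bounded from above near zero. But \eqref{Theta}, dominated convergence and $\gamma<1$ imply, for every $\omega$ with $\Im\omega>0$,
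\begin{align*}
\lim_{\eta\to0}\eta^{1-\gamma}H(\eta\omega)&\;=\;C(\tau-1)\,\ii^{\tau-1}(-\ii)^{n-1}\int_0^\infty s^{\tau-2}(\omega+\ii s)^{\gamma-\tau}\,ds\\
&\;=\;C'\,(-\ii)^{n-1}\,\omega^{\gamma-1}
\end{align*}
with $C'>0$. Consequently $\Im((-\ii)^{n-1}\omega^{\gamma-1})\le0$. As $\omega\to-1$, this quantity tends to $\Im(e^{-\ii\pi(1+\eps)})=\sin\pi\eps>0$, a contradiction.
\endproof

\section{Proof of Theorem A}

We will use the Laplace transform
$$\kappa_b(z)\;=\;\esp\big[e^{-z/\G_b}\big]\;=\;\frac{2z^{b/2}}{\Ga(b)}\,K_b(2\sqrt z).$$

\subsection{The identities} The following is the known formula behind Vol'kovich's convolution. We derive it from Macdonald's integral, which is also the starting point for equal degrees in \cite{BV}.

\begin{Propo}
\label{Volk}
For every $b\in(0,1/2]$ and $x,y>0$, one has
$$\frac{x^2}{\G_b}\,+\,\frac{y^2}{\G_b}\;\elaw\;\frac1{\G_b}\times\left(x^2+y^2+\frac{2xy}{\sqrt{\B_{b,1/2-b}}}\right).$$
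\end{Propo}

\proof
Let $\C=\B_{b,1/2-b}^{-1/2}$. For $b<1/2$, its density is proportional to $(c^2-1)^{-b-1/2}$ on $(1,\infty)$, and Formula 10.32.8 in \cite{NIST} gives $\esp[e^{-2v\C}]=\kappa_b(v^2)$ for $v>0$. This is also true for $b=1/2$. Macdonald's integral, Formula 10.32.18 in \cite{NIST}, reads
$$K_b(2x)K_b(2y)\;=\;\frac12\int_0^\infty e^{-g-(x^2+y^2)/g}\,K_b(2xy/g)\,\frac{dg}{g}\cdot$$
Multiplying by $4(xy)^b/\Ga(b)^2$, we obtain
$$\kappa_b(x^2)\kappa_b(y^2)\;=\;\frac1{\Ga(b)}\int_0^\infty g^{b-1}e^{-g-(x^2+y^2)/g}\,\kappa_b\Big(\frac{x^2y^2}{g^2}\Big)\,dg\;=\;\esp\big[e^{-(x^2+y^2+2xy\C)/\G_b}\big].$$
It remains to replace $(x,y)$ by $(x\sqrt z,y\sqrt z)$.
\endproof

We apply this conditionally on $\D=\D_1$, with $x^2=\lbd_1\D$ and $y^2=\lbd_2(1-\D)$. By Lemma \ref{Basic} (c), this gives the general identity of Theorem A. For $a_1=a_2=a$ one has $4\D(1-\D)\elaw\B_{a,1/2}$, and \eqref{FS} follows. Proposition \ref{Volk} also shows that $\cM_b$ is closed under convolution for $b\le1/2$. Hence $\Z\in\cM_b$ for every $n$ when all the $b_i$'s equal $b\le1/2$.

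\subsection{The case $b>1/2$} Let $b_1=\cdots=b_n=b$. If $b>1$, Proposition \ref{Lower} gives $\ind(\SS)\ge b+(n-1)(b-1)>b$.

Suppose now $b\in(1/2,1]$, and set $\Lambda(z)=\esp[e^{-z\Z}]=\esp[\prod\kappa_b(p_iz)]$. The change of variable $g\mapsto z/g$ shows that
$$z^{2-b}\kappa_b''(z)\;=\;c_b\,\kappa_{2-b}(z)\qquad\mbox{with}\qquad c_b=\Ga(2-b)/\Ga(b).$$
If $\Z\elaw\Y/\G_b$, the function $z^{2-b}\Lambda''(z)=c_b\,\esp[\Y^b\kappa_{2-b}(z\Y)]$ is therefore non-increasing. On the other hand,
\begin{align*}
z^{2-b}\Lambda''(z)\;=\;&\;c_b\sum_i\esp\Big[p_i^b\,\kappa_{2-b}(p_iz)\prod_{j\neq i}\kappa_b(p_jz)\Big]\\
&+\;z^{2-b}\sum_{i\neq j}\esp\Big[p_ip_j\,\kappa_b'(p_iz)\kappa_b'(p_jz)\prod_{k\neq i,j}\kappa_b(p_kz)\Big].
\end{align*}
For $b<1$, set $d_b=\Ga(1-b)/\Ga(b)$. As $z\to0$ we have $-\kappa_b'(z)\sim d_bz^{b-1}$, $1-\kappa_b(z)\sim d_bz^b/b$ and $1-\kappa_{2-b}(z)=O(z)$. Since the $p_i$'s are bounded and $c_b=(1-b)d_b$, we get
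$$z^{2-b}\Lambda''(z)\,-\,c_b\sum_i\esp[p_i^b]\;\sim\;\frac{2b-1}{b}\;d_b^2\,z^b\sum_{i\neq j}\esp[p_i^bp_j^b].$$
For $b=1$, we have $-\kappa_1'(z)=\log(1/z)+O(1)$, and the same difference is equivalent to $z\log^2\!z\,\sum_{i\neq j}\esp[p_ip_j]$. In both cases $z^{2-b}\Lambda''(z)$ exceeds its limit at zero for small $z$, so it is not non-increasing. This completes the proof. \qed

\section{Proof of Theorem B}

For a smooth function $F$ on $(0,\infty)$ and $c>1$, define
$$J_F(c)\;=\;\frac1\pi\int_0^\infty\frac{F(r)}{r}\,(2cr-1-r^2)_+^{-1/2}\,dr,$$
where the integrand is zero when $2cr\le1+r^2$. This is the mean of $F(\Im z)$ over a circle centred at $\ii$ in the hyperbolic half-plane. The next lemma is Green's formula in this setting.

\begin{Lemm}
\label{Green}
One has $J_F(1+)=F(1)$ and
$$(c^2-1)\,J_F'(c)\;=\;\frac1\pi\int_0^\infty F''(r)\,(2cr-1-r^2)_+^{1/2}\,dr.$$
\end{Lemm}

\proof
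Set $h(r)=F(r)/r$, $s=\sqrt{c^2-1}$ and $r=c+s\cos\phi$. Then $\pi J_F(c)=\int_0^\pi h(r)\,d\phi$, which gives the limit. Differentiating and integrating by parts,
$$\pi J_F'(c)\;=\;\int_0^\pi h'(r)\Big(1+\frac cs\cos\phi\Big)d\phi\;=\;\int_0^\pi\big(h'(r)+c\,h''(r)\sin^2\phi\big)\,d\phi.$$
The last integrand equals $F''(r)\sin^2\phi+\partial_\phi(h'(r)\sin\phi\cos\phi)$. Hence $\pi J_F'(c)=\int_0^\pi F''(r)\sin^2\phi\,d\phi$, which is the claim.
\endproof

\begin{Propo}
\label{Main}
Let $\nu_i=b_i-1/2\ge0$ for $i=1,2$, and $\beta=b_1+b_2-1/2$. For $x,y>0$, set $F(r)=r^{-\nu_1}(y+xr)^{b_1+b_2}$. Then
$$\frac{x^2}{\G_{b_1}}\,+\,\frac{y^2}{\G_{b_2}}\;\elaw\;\frac1{\G_\beta}\times\big(x^2+y^2+2xy\,\C\big),$$
where $\C\ge1$ has the law
$$\frac{\sqrt\pi\,\Ga(\beta)\,x^{\nu_1}y^{\nu_2}}{\Ga(b_1)\Ga(b_2)\,(x^2+y^2+2xyc)^\beta}\;\Big((x+y)^{b_1+b_2}\,\delta_1(dc)\,+\,J_F'(c)\,{\bf 1}_{\{c>1\}}\,dc\Big).$$
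In particular, $\cM_{b_1}*\cM_{b_2}\subset\cM_{b_1+b_2-1/2}$.
\end{Propo}

\proof
The left-hand side is distributed as $\W/\G_\sigma$, where $\sigma=b_1+b_2$ and $\W=x^2/U+y^2/(1-U)$ with $U\elaw\B_{b_1,b_2}$. Let $p$ be the density of its inverse. Then \eqref{Spec} gives
$$u^{1-\beta}p(u)\;=\;\frac{\sqrt u}{\Ga(\sigma)}\,\esp\big[\W^\sigma e^{-u\W}\big]\;=\;u\int_0^\infty e^{-ut}N(t)\,dt$$
with
$$N(t)\;=\;\frac{\esp\big[\W^\sigma(t-\W)_+^{-1/2}\big]}{\sqrt\pi\,\Ga(\sigma)}\cdot$$
It suffices to show that $N$ is non-decreasing, and $dN$ will be the $\beta$-spectral measure.

Write $U=x/(x+yr)$ with $r>0$, so that
$$\W\;=\;(x+yr)(x+y/r)\;=\;x^2+y^2+xy\,(r+1/r).$$
In particular, $N(t)=0$ for $t<(x+y)^2$. The density of $r$, multiplied by $\W^\sigma$, equals
$$\frac{\Ga(\sigma)\,x^{b_1}y^{b_2}}{\Ga(b_1)\Ga(b_2)}\;r^{b_2-1}(x+y/r)^\sigma\;=\;\frac{\Ga(\sigma)\,x^{b_1}y^{b_2}}{\Ga(b_1)\Ga(b_2)}\;r^{-3/2}F(r).$$
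For $t=x^2+y^2+2xyc$ with $c>1$, we have $t-\W=xy\,(2cr-1-r^2)/r$. Therefore
$$N(t)\;=\;\frac{\sqrt\pi\,x^{\nu_1}y^{\nu_2}}{\Ga(b_1)\Ga(b_2)}\;J_F(c).$$
Finally,
$$F''(r)\;=\;r^{-\nu_1-2}(y+xr)^{\nu_1+\nu_2-1}\Big((\nu_1y-\nu_2xr)^2+\nu_1y^2+\nu_2x^2r^2\Big)\;\ge\;0.$$
By Lemma \ref{Green}, the function $J_F$ is non-decreasing and starts from $F(1)=(x+y)^\sigma$. The law of $\C$ is read off from \eqref{Spec}.
\endproof

Applying Proposition \ref{Main} conditionally on $\D_1$, with $x^2=p_1$ and $y^2=p_2$, we obtain \eqref{Fact} for $\beta=b_1+b_2-1/2$ with
$$\Y\;=\;p_1+p_2+2\sqrt{p_1p_2}\;\C.$$
Larger exponents follow from Lemma \ref{Basic} (a). Smaller ones are excluded by Proposition \ref{Lower}, whose hypothesis always holds for $n=2$. When $\lbd_1=\lbd_2=1$ we have $\Y>1$, which gives the second statement of Theorem B for $b\ge1/2$. For $b<1/2$, it follows from Theorem A, Lemma \ref{Basic} (a) and \eqref{Triv}. \qed

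\section{Proof of Theorem C}

\subsection{The exponent $\beta^*$} If all $b_i\le1/2$, each $1/\G_{b_i}$ belongs to $\cM_{\beta^*}$ by Lemma \ref{Basic} (a), and this cone is closed under convolution. Otherwise, we raise each $b_i$ to $\max(b_i,1/2)$ and apply Proposition \ref{Main} $n-1$ times. In both cases $\Z\elaw\Y/\G_{\beta^*}$, and the construction gives $\Y\ge\sum p_i\ge\min\lbd_i$. Together with Proposition \ref{Lower}, this proves (b). For the optimality in (a) we need the following.

\begin{Lemm}
\label{Small}
Let $I$ be a non-empty finite set and $x_i>0$ for $i\in I$. If $\sum_Ix_i^2/\G_{b_i}\in\cM_\beta$, then $\beta-1/2\ge\sum_I(b_i-1/2)$.
\end{Lemm}

\proof
We have $\prod\kappa_{b_i}(x_i^2z^2)=\esp[\kappa_\beta(\Y z^2)]$ for some $\Y$, and $\kappa_b(z^2)\sim\sqrt\pi\,z^{b-1/2}e^{-2z}/\Ga(b)$ as $z\to\infty$. Comparing the exponential rates shows that $\Y\ge w^2$ a.s., with $w=\sum x_i$. Hence $\prod\kappa_{b_i}(x_i^2z^2)\le\kappa_\beta(w^2z^2)$, and we compare the powers of $z$.
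\endproof

Take all $a_i=k$, with $\lbd_i=1/k$ for $i\in I$ and $\lbd_i=1/k^2$ for $i\notin I$. As $k\to\infty$, the sum $\SS$ converges in law to $\sum_I1/\G_{b_i}$. Since $\SS\in\cM_{\ind(\SS)}$, Lemmas \ref{Basic} (b) and \ref{Small} give
$$\liminf_{k\to\infty}\,\ind(\SS)\;\ge\;\frac12+\sum_{i\in I}\Big(b_i-\frac12\Big).$$
This finishes the proof of (a). The same argument with $I=\{1,\ldots,n\}$ proves the limit in (c).

\subsection{The case $n\ge4$} It remains to prove the strict inequality in (c). Set $\nu=b-1/2>0$. We first show that only the atom of $\C$ prevents the exponent in Proposition \ref{Main} from being lowered. We then show that, with four summands, the Dirichlet average smooths this atom sufficiently.

\begin{Lemm}
\label{Rest}
For every sufficiently small $\eps_0>0$, depending only on $b$, and all $x,y>0$, the law of $x^2/\G_b+y^2/\G_b$ is the sum of two measures. The first is the law of $(x+y)^2/\G_{2b-1/2}$ multiplied by $k_b(xy)^\nu(x+y)^{-2\nu}$, for some constant $k_b>0$. The second belongs to $\cM_{2b-1/2-\eps_0}$, and its spectral measure charges every neighbourhood of $(x+y)^2$.
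\end{Lemm}

\proof
The first measure comes from the atom of $\C$ in Proposition \ref{Main}. Up to a constant and an affine change of variable, the other has the $(2b-1/2)$-spectral density $J_F'>0$ on $(1,\infty)$. Suppose that $\Phi(c)=(c-1)^{1-\eps_0}J_F'(c)$ is non-decreasing. Then
$$\int_1^c(c-v)^{-\eps_0}J_F'(v)\,dv\;=\;\int_0^1(1-s)^{-\eps_0}s^{\eps_0-1}\,\Phi(1+(c-1)s)\,ds$$
is positive and non-decreasing on $(1,\infty)$, and the conclusion follows by taking Laplace transforms as in Proposition \ref{Main}.

To study $\Phi$, let $\cL=r^2\,d^2/dr^2$ and $\xi=(1+r)^2/(4r)\ge1$. The operator $\cL$ commutes with dilations. Up to a dilation and a constant, $F$ equals $F_0=\sqrt r\,\xi^b$. From
$$\cL(\sqrt r\,\xi^s)\;=\;(s-1/2)\sqrt r\,\xi^{s-1}\big((s+1/2)\xi-s\big)$$
we obtain
$$\frac{\cL^2F_0}{\cL F_0}\;=\;\frac{Q(\xi)}{\xi\,((\nu+1)\xi-b)},\qquad Q(\xi)\;=\;\nu(\nu+1)^2\xi^2-2\nu^2b\,\xi+b(b-1)(b-3/2).$$
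We have $Q(1)=(3\nu+1)/4$ and $Q'>0$ on $[1,\infty)$, and the ratio tends to $\nu(\nu+1)$ at infinity. Hence $\cL^2F\ge\delta\,\cL F$ for some $\delta>0$ depending only on $b$.

Set $A=(c^2-1)J_F'$. By Lemma \ref{Green} we have $A'=J_{\cL F}$, and a second application of this lemma gives $(c^2-1)A''\ge\delta A$. The function $A_0=(c+1)(c-1)^{\eps_0}$ satisfies $(c^2-1)A_0''\le2\eps_0A_0$ when $\eps_0<1$. If also $2\eps_0\le\delta$, the Wronskian $A'A_0-AA_0'$ is non-decreasing. It vanishes at $1+$ because $A=O(c-1)$. Thus $\Phi=A/A_0$ is non-decreasing.
\endproof

Let $\Sigma$ be the positive part of the unit sphere of ${\mathbb R}^4$, with surface measure $d\theta$. Set $w=\sum\theta_i$ and $t=w^2\in[1,4]$.

\begin{Lemm}
\label{Atom}
Let $q>-1$ and let $m_0$ be the image of $w^{1+4\nu}\prod\theta_i^q\,d\theta$ under $\theta\mapsto t$. There are $t_1>1$ and $C>0$ such that, for all small $\eps>0$, the function $u^\eps\,\widehat m_0(u)$ is the Laplace transform of a function $g_\eps$ with $g_\eps\ge0$ on $(0,t_1]$ and $g_\eps(t)\ge-C\eps/t$ on $(t_1,\infty)$.
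\end{Lemm}

\proof
Let $g$ be integrable, supported in $[1,4]$, with $\|g-g(\cdot-v)\|_1=O(v^\delta)$ for some $\delta>\eps$. By Fubini's theorem, $u^\eps\,\widehat g(u)$ is the Laplace transform of the Marchaud derivative
$$D^\eps g(t)\;=\;\frac{\eps}{\Ga(1-\eps)}\int_0^\infty\big(g(t)-g(t-v)\big)\,\frac{dv}{v^{1+\eps}}\cdot$$
Fix a Lipschitz function $\chi$ with values in $[0,1]$, equal to $1$ for $t\le13/4$ and to $0$ for $t\ge7/2$.

We first consider $(1-\chi)m_0$. One has $t\le3$ on the boundary of $\Sigma$. For $t>3$ we may therefore write
$$\theta\;=\;\frac w4\,(1,1,1,1)\,+\,\sqrt{1-t/4}\;\omega,$$
where $\omega$ runs over a full two-dimensional sphere and $d\theta$ is proportional to $\sqrt{1-t/4}\,dw\,d\omega$. Hence $(1-\chi)m_0$ has a density $g\ge0$ which is $1/2$-H\"older on ${\mathbb R}$ and supported in $[13/4,4]$. It follows that $D^\eps g=0$ on $(0,13/4)$ and $D^\eps g(t)\ge-C\eps/t$ elsewhere.

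To handle $\chi m_0$, set $\ell_i=1-w\theta_i$. Since $\sum\ell_i=4-t\ge1/2$ for $t\le7/2$, the functions
$$\pi_i\;=\;\frac{(\ell_i-1/10)_+}{\sum_j(\ell_j-1/10)_+}$$
form a Lipschitz partition of unity on this set. Consider the piece with weight $\chi\pi_i$. Write $\theta_i=\sin\phi$ and $(\theta_j)_{j\neq i}=\theta'\cos\phi$, and set $w'=\sum\theta'_j\in[1,\sqrt3]$. Then
$$w=\sin\phi+w'\cos\phi,\qquad\ell_i=\cos\phi\;\partial_\phi w,$$
and the measure $\prod\theta_j^q\,d\theta$ is the product of $\sin^q\!\phi\,\cos^{3q+2}\!\phi\,d\phi$ and of a finite measure in $\theta'$. For fixed $\theta'$, the set $\{\ell_i\ge1/10\}$ is an interval $[0,\phi_1]$, on which $\cos\phi\ge1/10$ and $\partial_\phi w\ge1/10$. Taking $t$ as the variable on this interval, we see that our piece is a mixture over $\theta'$ of densities
$$g(t)\;=\;(t-t_0)_+^q\,k(t),\qquad t_0=w'^2\in[1,3].$$
Here $k\ge0$ vanishes on $[7/2,\infty)$ and is Lipschitz on $[t_0,\infty)$, uniformly in $\theta'$. At $\phi=0$ we have $\chi=1$ and $\pi_i\ge9/40$. So there are $k_0>0$ and $\delta_0\in(0,1)$, independent of $\theta'$, such that $k\ge k_0$ on $[t_0,t_0+\delta_0]$.

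For $t<t_0$ we have $D^\eps g(t)=0$. For $t>t_0$,
$$D^\eps g(t)\;=\;\frac{\Ga(q+1)\,k(t)}{\Ga(q+1-\eps)}\,(t-t_0)^{q-\eps}\;+\;\frac{\eps}{\Ga(1-\eps)}\int_{t_0}^t\frac{(k(t)-k(s))\,(s-t_0)^q}{(t-s)^{1+\eps}}\,ds.$$
The first term is non-negative. The second is $O(\eps(t-t_0)^{q+1-\eps})$ for $t\le5$ and $O(\eps/t)$ for $t>5$, uniformly in $\theta'$. For small $\eps$, the first term thus dominates on $(t_0,t_0+\delta_0]$. We conclude with $t_1=1+\delta_0$, by integrating in $\theta'$ and adding the five pieces.
\endproof

We can now prove (c) for $n=4$, where $\beta^*=4b-3/2$. The vector $\theta=(\sqrt{\D_i})$ has a density proportional to $\prod\theta_i^{2a-1}$ on $\Sigma$, and $\Z=\sum\theta_i^2/\G_b$. Fix $\eps_0<\min(\nu,1)$ such that Lemma \ref{Rest} holds for both $b$ and $2b-1/2$.

Conditionally on $\theta$, apply that lemma to the first two summands, then to the last two, and then to the convolution of the two resulting first measures. All the other terms belong to $\cM_{\beta^*-\eps_0}$ by Proposition \ref{Main}. The conditional law of $\Z$ is therefore the sum of a constant times $w^{-4\nu}\prod\theta_i^\nu$ times the law of $w^2/\G_{\beta^*}$, and of an element of $\cM_{\beta^*-\eps_0}$ whose spectral measure charges every neighbourhood of $w^2$.

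Integrating in $\theta$, we write the law of $\Z$ as $\mu_0+\mu_1$. Since $2\beta^*-4\nu=1+4\nu$, the $\beta^*$-spectral measure of $\mu_0$ is $c_0m_0$, with $c_0>0$ and $m_0$ as in Lemma \ref{Atom} for $q=2a-1+\nu$. The $(\beta^*-\eps_0)$-spectral measure $m_1$ of $\mu_1$ charges $(0,t_1)$. If $p$ is the density of $1/\Z$ and $\eps\le\eps_0/2$, then
$$u^{1-(\beta^*-\eps)}p(u)\;=\;c_0\,u^\eps\,\widehat m_0(u)\,+\,u^{\eps-\eps_0}\,\widehat m_1(u)$$
is the Laplace transform of
$$c_0\,g_\eps(t)\;+\;\frac1{\Ga(\eps_0-\eps)}\int_{(0,t)}(t-s)^{\eps_0-\eps-1}\,m_1(ds).$$
The second term is non-negative, and for $t>t_1$ it is at least $m_1((0,t_1))/(\Ga(\eps_0/2)\,t)$. By Lemma \ref{Atom}, the sum is non-negative for small $\eps$. Hence $\Z\in\cM_{\beta^*-\eps}$.

Finally, let $n\ge5$. We write the sum of the first four terms as $\B'_{4a,\beta}\times\Y$ with $1/2\le\beta<4b-3/2$, and apply (a) conditionally on $\Y$. This gives $\ind(\SS)\le\beta+(n-4)\nu<\beta^*$. \qed

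\section{Miscellaneous}

\subsection{The case $a+b=1/2$} Section 5.1 of \cite{FS} establishes
$$\B'_{a,b}+\B'_{a,b}\;\elaw\;\B'_{2a,2b}\times\big(\B_{a,1/2}+\B_{b,1/2}^{-1}\big)$$
for $a+b=1/2$, and asks how this relates to \eqref{FS}. Since $\B'_{2a,b}\elaw\B'_{2a,2b}/\B_{b,b}$, Theorem A and the cancellation of $\B'_{2a,2b}$ give the identity left open there:
$$\B_{a,1/2}+\B_{b,1/2}^{-1}\;\elaw\;\B_{b,b}^{-1}\times\left(1+\sqrt{\frac{\B_{a,1/2}}{\B_{b,a}}}\right).$$

\subsection{Student laws} Let $\T_d$ be a Student variable with $d$ degrees of freedom, that is, a multiple of a Gaussian variable divided by $\sqrt{\G_{d/2}}$. A Gaussian scale mixture determines its mixing law. Proposition \ref{Main} and Lemmas \ref{Basic} (a) and \ref{Small} therefore give the optimal form of Ruben's representation, which corresponds to $d=d_1+d_2$.

\begin{Coro}
For all real $d_1,d_2\ge1$ and $x,y>0$, the sum $x\T_{d_1}+y\T_{d_2}$ is a scale mixture of $\T_d$ if and only if $d\ge d_1+d_2-1$.
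\end{Coro}

\subsection{The case $b_1<\min(b_2,1/2)$} For two summands, this is up to symmetry the only situation not settled by Theorems A and B. Here \eqref{Triv}, Proposition \ref{Lower} and Theorem C (a) give
$$\max(b_1,\,b_1+b_2-1/2)\;\le\;\ind(\SS)\;\le\;b_2.$$
By Lemma \ref{Basic} (b), the index tends to $b_2$ as $\lbd_1/\lbd_2\to0$, so that $b_2$ is the best exponent valid for all weights. We have not determined the index for prescribed weights in this case.

\end{document}
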